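\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,indentfirst}
\newcounter{lemma}[section]
\renewcommand{\thelemma}{\arabic{section}.\arabic{lemma}}
\newcommand{\stat}[1]{\par\medskip\refstepcounter{lemma}{\bf #1 \thelemma.} }
\newcommand{\proof}{\par{\sc Proof.} }
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\wh}{\widehat}
\newcommand{\Hess}{\operatorname{Hess}}

\title{{\bf On the homotopy groups of the\\ complement to a complex caustic}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute, up to extensions, the homotopy groups $\pi_q$, $q\le 2n-3$, of the space of complex Morse polynomials in $n$ variables with a given principal part of sufficiently large degree. They are assembled from the stable homotopy groups of spheres and the homotopy groups of the Lagrangian Grassmannian, taken once for each of the $\mu$ critical points. For example, $\pi_2$ has order $24\cdot2^\mu$ if $n\ge3$, and $\pi_6=\Z/240$ if $n\ge8$.

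\medskip
{\bf Key words:} caustic, Morse polynomial, stable homotopy groups, Lagrangian Grassmannian, nearby cycles.

\medskip
{\bf Mathematics Subject Classification:} 14F35, 32S50, 55R80, 58K15
\end{abstract}

\section{Introduction}

The caustic of a family of functions consists of the members of the family that have a degenerate critical point (see \cite{AGV}). Let $f$ be a form of degree $d$ on $\C^n$ with an isolated critical point, and let $V$ be the affine space of polynomials $f+h$, $\deg h<d$. Every polynomial in $V$ has $\mu=(d-1)^n$ critical points, counted with multiplicities. The caustic $\Sigma\subset V$ is a quasihomogeneous cone with vertex $f$. We study its complement
$$
U=V\setminus\Sigma,
$$
that is, the space of Morse polynomials with principal part $f$.

For $n=1$ this is the classifying space of a braid group. Arnold \cite{Arn} posed the problem of describing the stable cohomology of complements to bifurcation diagrams as the singularity becomes more complicated. It was solved for caustics by Vassiliev \cite{Vas}. Namely, let $\Lambda$ be the space of invertible complex symmetric $n\times n$ matrices; it is homotopy equivalent to the Lagrangian Grassmannian $\mathrm U(n)/\mathrm O(n)$. Then the stable cohomology of complements to caustics in $n$ variables is that of the $2n$-fold loop space of the $2n$-fold suspension of $\Lambda$. Aumonier \cite{Aum} extended this homological $h$-principle to general conditions on jets of holomorphic sections.

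These results do not give the homotopy groups. The fundamental group of a loop space is Abelian, whereas $\pi_1(U)$ maps onto the symmetric group $S_\mu$. Asphericity is not to be expected either: Kn\"orrer \cite{Kn} showed that it fails for the discriminant complement of the complete intersection $x^2=y^2=0$. To our knowledge, the stable higher homotopy groups of complements to caustics have not been determined. We find them here.

Let $\pi^s_q$ be the $q$th stable homotopy group of spheres. By $J_q:\pi_q(\Lambda)\to\pi_q^s$ we denote the composition of the map induced by the inclusion $\Lambda\subset\mathrm{GL}_{2n}(\mathbb R)$ with the $J$-homomorphism.

\stat{Theorem}\label{th} {\it For every $n\ge2$ there is $d_0$ such that the following statements hold whenever $d\ge d_0$.

{\rm1)} The group $\pi_1(U)$ is a central extension, with kernel $\Z/2$, of a subgroup of index $2$ in $\Z^\mu\rtimes S_\mu$. This subgroup consists of the elements whose sum of coordinates has the parity of their permutation.

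{\rm2)} For $2\le q\le 2n-3$ there is an exact sequence
$$
0\longrightarrow\pi^s_{q+1}/\operatorname{im}J_{q+1}\longrightarrow\pi_q(U)\longrightarrow\pi_q(\Lambda)^\mu\longrightarrow\pi_q^s .
$$
The map to $\pi_q(\Lambda)^\mu$ is given by the Hessian matrices at the critical points, and the last map is $(a_1,\dots,a_\mu)\mapsto J_q(a_1+\dots+a_\mu)$.}

\medskip
The map $J_q$ factors through $\pi_q(\mathrm U(n))$. Hence, for $q<2n$, it vanishes if $q$ is even or $\pi_q(\Lambda)$ is finite. Bott's table of homotopy groups now gives:

\stat{Corollary} {\it Let $d\ge d_0$. If $n\ge3$, then $\pi_2(U)$ has a subgroup $\Z/24$ with quotient $(\Z/2)^\mu$. If $n\ge8$, then the next five groups are}
$$
\begin{array}{c|ccccc}
q&3&4&5&6&7\\ \hline
\pi_q(U)&(\Z/2)^\mu&0&\Z^\mu\oplus\Z/2&\Z/240&(\Z/2)^2
\end{array}
$$

To prove Theorem \ref{th}, we map $U$ to a topological model $M$ and compare the coverings on which some critical points are marked. If the number of marked points is bounded, then the homology of these coverings can be compared by known theorems (Section \ref{model}). The universal covering marks all $\mu$ points, and these theorems do not apply to it. The main step is Proposition \ref{order}, which is proved by degenerating three critical points into one. It implies that any difference between $U$ and $M$ would be visible after marking boundedly many points.

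\stat{Remark} Groups of the kind occurring in item 1 were discovered by Moishezon and Teicher \cite{MT} for complements to branch curves; see also \cite{ADKY}. The calculation in Lemma \ref{D5} is of the same nature as their calculations with transversal half-twists. The order of a module used in Section \ref{action} is a variant of the polynomial degree from the theory of representation stability (compare \cite{CEF}).

\stat{Remark} The theorem covers every $q$ once $n$ and $d$ are large. For a fixed $n$ we do not determine the groups with $q>2n-3$, and we do not estimate $d_0$.

\medskip
In what follows, $d$ is large compared with $n$ and with all the numbers called bounded; these never depend on $d$ or $f$. In particular, jets of bounded order of a polynomial $g\in V$ can be prescribed independently at boundedly many distinct points.

\section{Meridians of the caustic}

Let $\wh U$ be the universal covering of $U$, and let $G\cong\pi_1(U)$ be its deck group. The critical points define maps $p_1,\dots,p_\mu:\wh U\to\C^n$. Their subscripts are called {\it labels}. We choose on $\wh U$ a branch of each function $\log\det\Hess g(p_a)$. The action of $G$ on labels and branches is a homomorphism
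$$
\omega:G\to\Z^\mu\rtimes S_\mu .
$$

The {\it type} of $g\in\Sigma$ is the list of the types of its degenerate critical points. Let $O$ be a small ball centred at $g$. The stabilizer in $G$ of a component of the preimage of $O\setminus\Sigma$ is called a {\it local group} of $g$. For all the types used below, $V$ is a versal deformation. So a local group is an image of the fundamental group of the complement to the corresponding standard caustic. The polynomials of each of the types $A_2,A_3,A_4$ form a connected set. Therefore local groups of any one of these types are conjugate.

The positive generator of a local group of type $A_2$ is called a {\it meridian}. It exchanges two labels $a,b$ and shifts the two logarithms by $2\pi i\,m$ and $2\pi i(1-m)$ for some $m\in\Z$. Its square shifts both logarithms by $2\pi i$. Meridians are {\it disjoint} if they have no common label. The meridians of a local group are those defined by loops in $O\setminus\Sigma$.

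The group $G$ is generated by meridians. It is transitive on labels because the variety of pairs (polynomial, critical point) is irreducible. Hence $G$ maps onto $S_\mu$, and $\omega(G)$ is the subgroup described in item 1 of Theorem \ref{th}.

A local group of type $A_3$ is an image of the braid group with generators $\sigma_1,\sigma_2$. The elements
\begin{equation}
x_m=\sigma_2^{-2m}\sigma_1\sigma_2^{2m},\qquad m\in\Z,
\label{xm}
\end{equation}
realize exactly once every value that $\omega$ can take on a meridian with the labels of $\sigma_1$.

\stat{Lemma}\label{D5} {\it The map $\omega$ is injective on the set of meridians of a local group of type $D_5$ or $A_4$.}

\proof A local group of type $A_4$ is contained in one of type $D_5$. So it suffices to consider the versal deformation $x^2y+\lambda x+P(y)$, where $P'$ is a monic cubic. For $\lambda\ne0$ the critical points correspond to the roots $y_1,\dots,y_5$ of $y^2P'(y)+\lambda^2/4$. Thus the part $\lambda\neq0$ of the complement to the caustic is a double covering of the space of configurations of five points in $\C^*$ with $\sum1/y_i=0$.

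The hyperplane $\sum z_i=0$ contains no nonzero flat of the arrangement $z_i=0$, $z_i=z_j$. By Zariski's theorem \cite{HL}, the condition $\sum 1/y_i=0$ does not change the fundamental group. This group is therefore the braid group of $\C^*$. It has generators $\tau,\sigma_1,\dots,\sigma_4$, where $\tau$ takes the first point around zero and commutes with $\sigma_2,\sigma_3,\sigma_4$. A generic point of the hyperplane $\lambda=0$ does not belong to the caustic. Along a small loop around it, two roots make a full turn about zero. Hence the local group is an image of a subgroup of index $2$ in the quotient of the braid group by the relation
$$
(\sigma_1\tau)^2=1 .
$$
Its meridians are the images of the conjugates of $\sigma_1$.

It remains to show that in this quotient the set (\ref{xm}) is invariant under conjugation by the stabilizer of $\{1,2\}$. The stabilizer is generated by $\tau,\sigma_1,\sigma_2^2,\sigma_3,\sigma_4$ and
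$$
\sigma_2\sigma_1\tau\sigma_1\sigma_2=\tau^{-1}\sigma_2^2 .
$$
The braid on the left commutes with $\sigma_1$, so $x_m=\tau^{-m}\sigma_1\tau^m$. Consequently, $\tau$ and $\sigma_2^2$ shift the subscript $m$, and $\sigma_3,\sigma_4$ commute with every $x_m$.

To treat $\sigma_1$, consider the commuting elements
$$
\alpha=\sigma_3^{-1}\sigma_2^2\sigma_3=\sigma_2\sigma_3^2\sigma_2^{-1},\qquad
\beta=\sigma_1^{-1}\sigma_2^2\sigma_1=\sigma_2\sigma_1^2\sigma_2^{-1}.
$$
We have $\alpha^{-1}x_m\alpha=x_{m+1}$. The braid identity $(\sigma_1\sigma_2^2)^2=(\sigma_2^2\sigma_1)^2$ gives $\beta^{-1}x_0\beta=x_{-1}$. Conjugating by $\alpha^m$, we get $\beta^{-1}x_m\beta=x_{m-1}$. Hence $\sigma_1^{-1}x_m\sigma_1=\beta^{-m}x_0\beta^m=x_{-m}$. $\Box$

\stat{Proposition}\label{mer} {\it A local group of type $A_3$ with labels $a,b,c$ contains all the meridians with labels $a,b$. Disjoint meridians commute. The kernel of $\omega$ is central in $G$.}

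\proof Write $x=(x_1,x')$ and consider the schemes
$$
\xi=\{(x_1-u_1)(x_1-u_2)(x_1-u_3)=0,\ x'=\varphi(x_1)\},\qquad\deg\varphi\le2 .
$$
They include a generic triple of points and the scheme $\xi_0=\{x_1^3=0,\ x'=0\}$. The affine spaces $W_\xi=\{g\in V:\nabla g|_\xi=0\}$ form a bundle. The space of ordered triples of distinct points of $\C^n$ is simply connected. By \cite[Lemma 1.5]{Nori} and Zariski's theorem, the subgroup $G'\subset G$ fixing three labels is generated by $\pi_1(L\setminus\Sigma)$, where $\xi$ is a generic triple and $L$ is a generic line in $W_\xi$. We take $(\xi,L)$ close to $(\xi_0,L_0)$, where $L_0=\{g_0+\lambda h\}$ is a generic line in $W_{\xi_0}$.

A polynomial in $W_{\xi_0}$ has a singularity $A_3$ at zero unless the coefficient of $x_1^4$ vanishes or the quadratic part in $x'$ degenerates. At generic points of these two hypersurfaces the singularity is $A_4$ and $D_5$, respectively. So all points of $L_0$ have type $A_3$, apart from finitely many exceptional points of types $A_4$, $D_5$ and $A_3A_2$.

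The set $L\cap\Sigma$ lies near the exceptional points. This is clear on compact parts of the line. As $\lambda\to\infty$, the polynomial $g=g_0+\lambda h$ satisfies
$$
\lambda^{-1}g(x)\to h(x),\qquad \lambda^{-d}g(\lambda x)\to f(x)+h_{d-1}(x),
$$
where $h_{d-1}$ is the principal part of $h$. By genericity, $h$ has $(d-2)^n$ critical points counted with multiplicities, and all except the point $A_3$ are simple. The polynomial $f+h_{d-1}$ has $\mu-(d-2)^n$ nonzero critical points, all simple. This accounts for all the critical points, uniformly for nearby lines. So $L$ does not meet $\Sigma$ near infinity.

Choose the base point of $L$ near a non-exceptional point of $L_0$. Let $H$ be the corresponding local group of type $A_3$, and let $T$ be its set of meridians. Each standard generator of $\pi_1(L\setminus\Sigma)$ lies in a local group $H'\supset H$ of an exceptional point and fixes the three labels of $H$. Such an element preserves $T$ under conjugation. For the type $A_3A_2$ this follows from the product structure. For the other two types it follows from Lemma \ref{D5}, since $T$ realizes all possible values of $\omega$ for its labels. Thus $G'$ preserves $T$. Since $H$ permutes its three labels arbitrarily, the set $T=T_{abc}$ depends only on these labels.

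Every meridian with labels $a,b$ belongs to some $T_{abc}$. Any two sets $T_{abc}$ and $T_{abc'}$ consist of meridians of one local group of type $A_4$. By Lemma \ref{D5}, they contain the same meridians with labels $a,b$. This proves the first statement and shows that $\omega$ is injective on the set of all meridians. Hence an element of $G$ commutes with a meridian as soon as their images under $\omega$ commute. The other two statements follow. $\Box$

\medskip
For a set $A$ of labels, let $G_A$ be the subgroup generated by the meridians with both labels outside $A$. Let $C(k)$ be the space of ordered $k$-tuples of distinct points of $\C^n$, each equipped with a matrix from $\Lambda$. Its fundamental group is $\Z^k$. By $U_k$ we denote the space of Morse polynomials with $k$ ordered marked critical points. The marked points and their Hessians define a submersion $U_k\to C(k)$. Let $U_k'\to U_k$ be the pullback of the universal covering $\wh C(k)\to C(k)$.

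\stat{Lemma}\label{GA} {\it If $|A|=k$ is bounded, then $U_k'=\wh U/G_A$.}

\proof Allow the unmarked critical points to degenerate. We obtain an affine bundle over $\wh C(k)$. It is simply connected and maps locally biholomorphically to $V$. The space $U_k'$ is the complement to the preimage of $\Sigma$ in this bundle. So its fundamental group is generated by the meridians not involving the marked points. $\Box$

\section{Spaces of polynomials with prescribed jets}

Let $Z\subset V\times(\C^n)^\mu$ be the variety of polynomials together with an ordered list $p_1,\dots,p_\mu$ of their critical points, repeated according to multiplicity. It is finite over $V$. The formulas
$$
(t\cdot g)(x)=t^dg(x/t),\qquad t\cdot p_a=tp_a
$$
define an action of $\C^*$ that contracts $Z$ to a point as $t\to0$. Let $Z_A\subset Z$ be the open set where the points with labels outside $A$ are simple. In particular, $\wh U$ covers $Z_\emptyset$.

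Let $|A|$ be bounded, and put $\nu=3|A|$. To points $(p_a)_{a\in A}$ we assign the ideal $I$ generated by the polynomials
$$
\prod_{a\in A}(x_i-p_{a,i})^3,\qquad i=1,\dots,n .
$$
Its zero set is called the {\it grid}. Every $g$ has a unique remainder $r$ modulo $I$ of degree less than $\nu$ in each variable. The pair $j=((p_a)_{a\in A},r)$ defines the affine space $W_j$ of polynomials in $V$ with remainder $r$. A polynomial in $W_j$ is determined by its coefficients at the monomials divisible by some $x_i^\nu$. This identifies all the $W_j$ with one vector space $\mathbb A$.

Let $\cJ_A$ be the set of pairs $j$ such that each $p_a$ is a critical point of $r$ whose multiplicity equals its number of occurrences in $(p_a)_{a\in A}$. For $A=\emptyset$ this is a point.

\stat{Lemma}\label{product} {\it The set $\cJ_A$ is locally closed. Taking the remainder defines a map $\pi_A:Z_A\to\cJ_A$. The quotient of $Z_A$ by the permutations of the labels outside $A$ is an open subset of $\cJ_A\times\mathbb A$.}

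\proof At a critical point of multiplicity $m$ the Jacobian ideal contains $\mathfrak m^m$, where $\mathfrak m$ is the maximal ideal. If the point occurs $m$ times, then $I\subset\mathfrak m^{3m}$. By Nakayama's lemma, adding an element of $I$ does not change the local Jacobian ideal. Hence $\cJ_A\times\mathbb A$ is the image of the open subset of $Z$ where the points with labels in $A$ differ from all the others. This subset is saturated for the finite map forgetting the other labels, so its image is locally closed. Simplicity of the remaining critical points is an open condition. $\Box$

\stat{Lemma}\label{codim} {\it For given $n,|A|,c$ there is $m$ with the following property. For every pair $j$, not necessarily in $\cJ_A$, the polynomials whose degenerate critical points have total multiplicity greater than $m$ form a set of codimension greater than $c$ in $W_j$.}

\proof Jets of bounded order can be prescribed independently off the grid. At a point of the grid, an attainable jet of order $n\nu$ can be continued arbitrarily to any bounded order. In particular, having $c+1$ degenerate critical points off the grid is a condition of codimension at least $c+1$.

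We bound the multiplicity of one point by Tougeron's argument. A $k$-jet has a continuation of multiplicity at most $k^n$: add $\sum x_i^{k+1}$ in coordinates centred at the point and apply B\'ezout's theorem. This bound is a Zariski open condition on the jet of order $k^n+1$. Put $k_0=n\nu+2$ and $k_{i+1}=k_i^n+1$. Then multiplicity greater than $k_l$ at a given point is a condition of codimension at least $l$. The point has at most $n$ parameters, so we can take $m=(c+\nu^n)k_{c+n+1}$. $\Box$

\medskip
Let $Y_j=\pi_A^{-1}(j)$. This is a smooth algebraic variety. It has arbitrarily large compact deformation retracts that are equivariant under permutations of the labels outside $A$; we call them {\it cores}. By Lemma \ref{product}, the map $\pi_A$ is trivial near a core. So a core can be pushed into the fibres over all nearby points $j'$.

Choose a local connected component at $j$ of the set of those $j'$ for which all the $p_a$, $a\in A$, are simple. Pushing in this direction takes the cores into $Z_\emptyset$. The pullback of $\wh U$ gives a covering $\wh Y_j\to Y_j$ with an action of $G_A$. We call it a {\it lift} of $Y_j$. For $A=\emptyset$ the lift is $\wh U$.

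\stat{Remark}\label{trans} Let $B\supset A$. Then $\pi_A$ factors through $\pi_B$ on $Z_A$. Suppose that a fibre of $\pi_B$ lies in $Y_j$, or that its core is pushed slightly into $Y_j$. Then $\wh Y_j$ induces a lift of this fibre, since two successive small pushes are equivariantly homotopic to one. The action of $\C^*$ also takes lifts to lifts.

\section{The action of meridians on cohomology}\label{action}

A $G_A$-module has {\it order at most $r$} if it is annihilated by
$$
(\gamma_1-1)\cdots(\gamma_r-1)
$$
for all pairwise disjoint meridians $\gamma_1,\dots,\gamma_r\in G_A$. The factors commute by Proposition \ref{mer}. A bound for the order passes to subquotients and to cohomology with coefficients in a local system of such modules. The bounds add in extensions.

We also use the following observation. Suppose that a $G_A$-module is a direct sum of summands, each of which is a $G_B$-module of order at most $r$ for some $B\supset A$ with $|B|\le m$. Then its order is at most $r+m$, because at most $m$ disjoint meridians involve $B$.

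The next statement is the standard estimate for nearby cycles. It expresses the left exactness of the direct image under an open embedding, and the exactness of shifted nearby cycles, for the middle perversity. See \cite[\S10.3]{KS} and \cite[Chapter 6]{Sch}; the stalks need not be finitely generated.

\stat{Lemma}\label{perv} {\it Let $s$ be a function on a complex algebraic variety $X$ of pure dimension, and let $X_0=s^{-1}(0)$. Let $\iota:X^\circ\to X$ be the inclusion of a smooth dense Zariski open set disjoint from $X_0$. Then $X_0$ has a stratification with the following property, which is preserved under refinement. For any local system $\mathcal L$ on $X^\circ$, the local cohomology sheaves of $\psi_sR\iota_*\mathcal L$ along a stratum of codimension $c$ in $X_0$ are locally constant and vanish in degrees less than $c$.}

\medskip
In the rest of this section cohomology has coefficients in $\mathbb Q/\Z$.

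\stat{Proposition}\label{order} {\it For given $n,q,|A|$ there is $r$ such that, for large $d$, the $G_A$-module $H^q(\wh Y_j)$ has order at most $r$ for every $j\in\cJ_A$ and every lift. In particular, by duality, $H_q(\wh U;\Z)$ has bounded order.}

\proof We use induction on $q$, simultaneously for all $A$. There is nothing to prove for $q<0$.

All polynomials in $W_j$ have the same $2$-jets on the grid. So a point with a label outside $A$ that lies on the grid stays there on a whole component of $Y_j$. There are at most $\nu^n$ such labels. Split $H^q(\wh Y_j)$ according to their positions. Given a summand and sufficiently many disjoint meridians, we can choose one of these meridians, $\gamma$, with labels $a,b$, and a third label $c\notin A$, so that $p_a,p_b,p_c$ are off the grid. At most one of the other meridians involves $c$.

Put $B=A\cup\{a,b,c\}$. Let $Y\subset Y_j$ be the union of the components on which $p_a,p_b,p_c$ are off the grid. It suffices to show that $(\gamma-1)H^q(\wh Y)$ has bounded order as a $G_B$-module.

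\medskip
{\sc 1) Restriction to a generic fibre.} The map $\pi_B$ is a submersion of $Y$ onto a smooth variety $\mathcal Y$, and its fibres are full fibres of $\pi_B$. The variety $\mathcal Y$ is irreducible. Indeed, polynomials in $W_j$ with three distinct marked critical points off the grid form an affine bundle over a connected configuration space.

Stratify $\mathcal Y$ so that $\pi_B$ is a fibration over each stratum \cite{Ver}. Let $j'$ belong to the open stratum. By the Gysin sequences and the Leray spectral sequences, the kernel of
\begin{equation}
H^q(\wh Y)\to H^q(\wh Y_{j'})
\label{res1}
\end{equation}
has a filtration whose quotients are subquotients of the cohomology of strata with coefficients in the groups $H^i(\wh Y_{j''})$, $i<q$, $j''\in\mathcal Y$. If we treat strata of equal codimension together, the length of the filtration is bounded in terms of $q$. By Remark \ref{trans} and the induction hypothesis, the kernel of (\ref{res1}) has bounded order.

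\medskip
{\sc 2) Collision of three points.} The space $W_j$ contains a polynomial that has a point $A_3$ off the grid and no other degenerate critical points except the $p_l$, $l\in A$. Give the labels $a,b,c$ to this point. We obtain $j(0)\in\cJ_B$ with $Y_{j(0)}\ne\emptyset$. It lies in the closure of $\mathcal Y$, since $W_j$ unfolds the point $A_3$ versally. Choose a smooth algebraic curve with local parameter $s$ and a map $s\mapsto j(s)$ taking its points $s\neq0$ into the open stratum of $\mathcal Y$. Pushing a core defines, for small $s\ne0$, a map
\begin{equation}
H^q(\wh Y_{j(s)})\to H^q(\wh Y_{j(0)}).
\label{res2}
\end{equation}
We claim that its kernel has bounded order.

To take account of the behaviour at infinity, we pass to cones. Let $X$ be the closure of
$$
X^\circ=\{(s,t,t\cdot z):\ s\ne0,\ t\ne0,\ z\in Y_{j(s)}\}
$$
in the product of the curve, $\C$ and $Z$. Delete from $X$ the vertices $t=0$, $g=f$. The quotient of $X$ by positive dilations is then proper over the curve. Let $\mathcal L$ be the direct image on $X^\circ$ of the constant sheaf on the covering induced by $\wh Y$, and let $\mathcal K=\psi_sR\iota_*\mathcal L$. By properness,
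$$
H^*(X_0;\mathcal K)=H^*(\C^*\times\wh Y_{j(s)}).
$$

For a point of $X_0$, let $D$ be the union of $B$ and the labels of all degenerate critical points. At $t=0$ the polynomial belongs to $(x_1^{3|B|},\dots,x_n^{3|B|})$, so its multiplicity at zero exceeds $|B|$. Hence the condition $D=B$ defines exactly the open set $\C^*\times Y_{j(0)}$. The restriction of $H^q(X_0;\mathcal K)$ to this set contains (\ref{res2}) as a direct summand. So we must bound the order of the $q$th cohomology of $\mathcal K$ with supports in the set $D\ne B$. This set has positive codimension in $X_0$.

The variety $X_0$ has pure dimension $1+\dim W_{j(0)}$ and maps with finite fibres to the family of spaces $W_{t\cdot j(0)}$, $t\in\C$. By Lemma \ref{codim}, there is a bounded $m$ such that the closed set $|D|>m$ has codimension greater than $q$. By Lemma \ref{perv}, it contributes nothing in degree $q$. We filter the rest by $|D|$. By the observation at the beginning of this section, it suffices to treat one set $D\ne B$ with $|D|\le m$ and the action of $G_D$.

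The part of $X$ lying over $Z_D$, and its subset $X^\circ$, are the preimages of varieties $\mathcal X\supset\mathcal X^\circ$ under the map $(s,t,\pi_D)$. The locus with the given $D$ is the preimage of a closed subset of positive codimension in $\mathcal X_0$. Stratify this subset as in Lemma \ref{perv}, and so that $\pi_D$ is a fibration over each stratum.

Let $Y_{j''}$ be a fibre over a stratum. Near a core of $Y_{j''}$ the map $X\to\mathcal X$ is a product by Lemma \ref{product}. Integration over the compact core commutes with $R\iota_*$, $\psi_s$ and local cohomology. It turns $\mathcal L$ into a complex on a neighbourhood in $\mathcal X^\circ$ whose cohomology sheaves are local systems $\mathcal M^i$ with stalks $H^i(\wh Y_{j''})$. The local cohomology of $\psi_sR\iota_*\mathcal M^i$ along the stratum vanishes in degree zero by Lemma \ref{perv}. Thus only the $\mathcal M^i$ with $i<q$ contribute in total degree at most $q$. They have bounded order by induction.

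We now apply the Leray spectral sequences over the strata and filter by codimension. Only strata of codimension at most $q$ contribute, so the number of extensions is bounded. This proves the claim.

\medskip
{\sc 3) The action of $\gamma$.} Let $K$ be a core of $Y_{j(0)}$. Let $O$ be a small neighbourhood of $j(0)$ in the closure of $\mathcal Y$, invariant under permutations of $a,b,c$. Put $O^\circ=O\cap\mathcal Y$. Then $K\times O^\circ$ is embedded in $Y$. For every $y\in K$, the family $\{y\}\times O$ unfolds the point $A_3$ versally. This remains true after the small push defining $\wh Y$. Hence the loops in $O^\circ/S_3$ realize a whole local group of type $A_3$ with labels $a,b,c$. This group contains $\gamma$ by Proposition \ref{mer}.

So for a point $\hat y\in\wh Y$ over $(y,j(s))$ there is a path in $O^\circ$ whose lift joins $\hat y$ to $\gamma\hat y$. By continuity, the same path works on the entire component of the preimage of $K\times\{j(s)\}$ containing $\hat y$. Therefore the inclusion of this component into $\wh Y$ is homotopic to its composition with $\gamma$.

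Thus $(\gamma-1)H^q(\wh Y)$ lies in the kernel of the composition of (\ref{res1}) and (\ref{res2}), where $j'=j(s)$. This kernel has bounded order. $\Box$

\section{The topological model of the complement}\label{model}

We use two known theorems.

\stat{Theorem}\label{aum} (\cite{Aum}) {\it Let $\mathcal E$ be an $l$-jet ample vector bundle on a smooth projective variety of dimension $n$. Let $\mathcal B$ be a closed algebraic subset of codimension at least $n+1$ in the bundle of its $k$-jets. Then the jet map, from holomorphic sections whose jets avoid $\mathcal B$ to continuous sections of the jet bundle avoiding $\mathcal B$, induces an isomorphism in integral homology in degrees less than $(l-k)/(k+1)$.}

\medskip
Let $\Lambda_0\subset\Lambda$ consist of the unitary matrices. The unitary factor $u(H)$ of the polar decomposition gives a deformation retraction $\Lambda\to\Lambda_0$. We regard $S^{2n}$ as the quotient of $\C^n$ by the set $|x|\ge1$, and put
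$$
\Theta=S^{2n}\wedge(\Lambda_0)_+ .
$$
Let $Q$ be the component of degree $\mu$ of $\Omega^{2n}\Theta$, and let $C=C(\mu)/S_\mu$. Segal's map $C\to Q$ takes a configuration $(p_a,H_a)$ to the map that equals $[(x-p_a)/\varepsilon,u(H_a)]$ on small balls around the $p_a$ and is constant elsewhere.

\stat{Theorem}\label{seg} {\it Segal's map induces an isomorphism in homology with coefficients in any local system on $Q$, in a range of degrees tending to infinity with $\mu$.}

\medskip
This combines Segal's theorem \cite{Seg}, the group completion theorem with local coefficients \cite{RW,MP}, and homological stability with Abelian coefficients \cite{Kr}.

Let $\mathcal T$ be the space of pairs $(v,H)$, where $v\in\C^n$ and $H$ is a symmetric matrix that is invertible if $v=0$. It is homotopy equivalent to the join $S^{2n-1}*\Lambda$, so it is $2n$-connected. Define
$$
\rho:\mathcal T\to\Theta,\qquad \rho(v,H)=\big[(1+\|H^{-1}\|)\,u(H)^{-1}v,\ u(H)\big],
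$$
sending the pairs with singular $H$ to the base point.

We regard polynomials $h$ of degree less than $d$ as sections of the $(d-1)$-jet ample bundle $\mathcal O(d-1)$ on $\C P^n$. Let $\mathcal B$ be the set of their $2$-jets at points of $\C^n$ at which $f+h$ has a degenerate critical point. It has codimension $n+1$. It is closed over the whole of $\C P^n$: on a compact set of jets $|\nabla h|=O(|x|^{d-2})$ near infinity, while $|\nabla f|\ge\mathrm{const}\,|x|^{d-1}$.

Let $E$ be the space of continuous sections of the jet bundle avoiding $\mathcal B$. Adding the jet of $f$ to such a section gives a map $(v,H):\C^n\to\mathcal T$ with $v\to\infty$ at infinity. Composition with $\rho$ defines a map $E\to Q$. We get a square
$$
\begin{array}{ccc}
U&\longrightarrow&E\\
\downarrow&&\downarrow\\
C&\longrightarrow&Q
\end{array}
$$
whose left arrow records the critical points and their Hessians.

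This square commutes up to homotopy. Indeed, for $g\in U$ both maps $\C^n\to\Theta$ meet the zero section exactly at the critical points and have the same values there. Their derivatives in the normal direction are positive definite Hermitian matrices. So they can be joined linearly near these points, after the rest has been pushed to the base point. Let $M$ be the homotopy fibre product of $C$ and $E$ over $Q$. We obtain a map $U\to M$ over $C\times E$.

\stat{Lemma}\label{fibre} {\it The map $M\to C$ is a principal fibration. Its fibre $F$ has $\pi_q(F)=\pi^s_{q+1}$ for $q\le2n-3$. For $2\le q\le2n-2$ we have $\pi_q(C)=\pi_q(\Lambda)^\mu$, and the connecting map $\pi_q(C)\to\pi_{q-1}(F)$ is $\pm J_q$ on each factor, with one common sign.}

\proof On a compact family in $E$ we have $|v-\nabla f|<|\nabla f|$ outside a large ball, and this condition is convex. So $E$ is weakly equivalent to the space of maps from a ball to $\mathcal T$ with fixed boundary values. Choosing one such map identifies $E\to Q$ with the loop map $\Omega^{2n}\rho$, up to a translation. Hence the fibration is principal.

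The map $\rho$ identifies $\Theta$ with the homotopy cofibre of the inclusion into $\mathcal T$ of the set $\{v\ne0\}\simeq S^{2n-1}$. Let $e:\Theta\to S^{2n}$ be given by $e[x,u]=ux$. It has degree one on the bottom cell, and $e\rho$ is homotopic to the null-homotopic map $(v,H)\mapsto v$. Therefore $\mathcal T\to\Theta\to S^{2n}$ is a cofibre sequence. The map $\rho$ is $(2n-1)$-connected and $\mathcal T$ is $2n$-connected. By the Blakers--Massey theorem, the map from the homotopy fibre of $\rho$ to $\Omega S^{2n}$ is $(4n-1)$-connected. Thus
$$
\pi_q(F)=\pi_{q+1+2n}(S^{2n})=\pi^s_{q+1}\quad\mbox{for } q\le2n-3,
$$
and the connecting map is induced by $e$. When one matrix of a configuration varies over a sphere, the formula $x\mapsto ux$ is the definition of the $J$-homomorphism. Finally, the ordered configuration space of $\C^n$ is $(2n-2)$-connected. $\Box$

\medskip
Let $C_k\to C$ be the covering that marks $k$ ordered points. Let $M_k$ be its pullback to $M$, and let $M_k'\to M_k$ be the pullback of $\wh C(k)\to C(k)$. The covering $M_k'\to M$ induces the covering $U_k'\to U$. Relative homology below refers to mapping cylinders.

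\stat{Lemma}\label{marked} {\it For bounded $k$, we have $H_q(M_k',U_k';\Z)=0$ for $q\le2n-2$.}

\proof Both spaces map compatibly to $\wh C(k)\times E$. By the exact sequence of a triple, it suffices to show that the relative homology of each of these two maps vanishes in degrees at most $2n-1$. Fix $P=(p_a,H_a)_{a\le k}\in C(k)$.

The fibre of the fibration $C_k\to C(k)$ over $P$ is the space of configurations of $\mu-k$ points with matrices in $\C^n\setminus\{p_1,\dots,p_k\}$. The inclusion into it of the configurations lying in a distant half-space is $(2n-2)$-connected. On this subspace the map to $Q$ is a translate of Segal's map. By Theorem \ref{seg}, the relative homology of $C_k\to C(k)\times Q$ with any local coefficients vanishes in degrees at most $2n-1$. Equivalently, the homotopy fibre of this map is acyclic in degrees at most $2n-2$. The map $M_k'\to\wh C(k)\times E$ is a homotopy pullback of it and has the same fibre. This settles the case of $M_k'$.

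Let $U(P)\subset U$ and $E(P)\subset E$ be given by the conditions $(v,H)(p_a)=(0,H_a)$, $a\le k$. Their complements are unions of $k$ open sets, on each of which one condition fails. Every intersection of these open sets is obtained by adding to $\mathcal B$ closed algebraic sets of codimension greater than $n$. By Theorem \ref{aum} and the Mayer--Vietoris sequences, the map of pairs
$$
(U,U\setminus U(P))\to(E,E\setminus E(P))
$$
is a homology isomorphism in a range tending to infinity with $d$. Evaluation at the points $p_a$ is a submersion $U\to\mathcal T^k$ and a fibration $E\to\mathcal T^k$. By the Thom isomorphisms, $U(P)\to E(P)$ is also a homology isomorphism in such a range, independent of $P$. The inclusion $E(P)\to E$ is $2n$-connected because $\mathcal T$ is $2n$-connected.

The spaces $U(P)$ are the fibres of the submersion $U_k\to C(k)$. Stratify $C(k)$ so that this map is a fibration over each stratum. Over a stratum, the required vanishing for $U_k'\to\wh C(k)\times E$ follows from the Serre spectral sequence. The Gysin sequences then give it over the whole base. $\Box$

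\stat{Lemma}\label{pi1} {\it The map $G\to\pi_1(M)$ is an isomorphism.}

\proof By Lemma \ref{marked} with $k=0$, the space $M$ is connected, and $U\to M$ is bijective on $H_1$ and surjective on $H_2$. So a normal subgroup of $\pi_1(M)$ that has Abelian quotient and contains the image of $G$ is the whole group.

The kernel $R$ of $\pi_1(M)\to\pi_1(C)=\Z^\mu\rtimes S_\mu$ is central, since the fibration is principal. The product of $R$ and the image of $G$ has index at most $2$, so it equals $\pi_1(M)$. Then the image of $G$ is itself normal with Abelian quotient. Hence the map is onto.

Its kernel $K$ lies in $\ker\omega$ and is central by Proposition \ref{mer}. In the exact sequence (see \cite{St})
$$
H_2(G)\to H_2(\pi_1M)\to K/[G,K]\to H_1(G)\to H_1(\pi_1M)
$$
the first map is surjective and the last is injective. Thus $K=K/[G,K]$ is trivial. $\Box$

\stat{Lemma}\label{orderM} {\it Let $\wh M$ be the universal covering of $M$. The $G$-module $H_q(\wh M;\Z)$ has bounded order for $q\le2n-2$.}

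\proof The fibration $\wh M\to\wh C$ of universal coverings is principal with connected fibre, and $G$ commutes with the action of the fibre. So $G$ acts trivially on the homology of the fibre. In degrees at most $2n-2$ the homology of $\wh C$ is that of $\wh\Lambda^\mu$, where $\wh\Lambda$ is the universal covering of $\Lambda$. With any constant coefficients, $H_i(\wh\Lambda^\mu)$ is generated by classes coming from at most $i$ factors. A meridian not involving these factors fixes such a class. Hence this group has order at most $i+1$. It remains to apply the Serre spectral sequence. $\Box$

\section{Proof of Theorem \ref{th}}

{\sc 1) The map $U\to M$ is $(2n-2)$-connected.}

\medskip
By Lemma \ref{pi1}, this map lifts to a $G$-equivariant map $\wh U\to\wh M$. Suppose that $q\le2n-2$ is the least degree in which
$$
N=H_q(\wh M,\wh U;\Z)\ne0 .
$$
The exact sequence $H_q(\wh M)\to N\to H_{q-1}(\wh U)$, Lemma \ref{orderM} and Proposition \ref{order} show that $N$ has order at most $r$, where $r$ depends only on $n$. We take $d$ so large that Lemmas \ref{GA} and \ref{marked} hold for all $k\le2r$.

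Choose pairwise disjoint meridians $\gamma_1,\dots,\gamma_l$, with $l\ge0$ as large as possible, such that the operator
$$
\theta=(\gamma_1-1)\cdots(\gamma_l-1)
$$
is nonzero on $N$. Then $l<r$. Let $A$ be the set of their $k=2l$ labels. The group $G_A$ commutes with $\theta$, and it acts trivially on $\theta N$ by the maximality of $l$. Hence the group of coinvariants $N_{G_A}$ is nonzero. On the other hand, the minimality of $q$ and Lemmas \ref{GA} and \ref{marked} give
$$
N_{G_A}=H_q(\wh M/G_A,\wh U/G_A;\Z)=H_q(M_k',U_k';\Z)=0 .
$$
This is a contradiction. By the relative Hurewicz theorem, $U\to M$ is $(2n-2)$-connected. In particular, $\pi_q(U)=\pi_q(M)$ for $q\le2n-3$.

\medskip
{\sc 2) The homotopy groups of $M$.}

\medskip
For $2\le q\le2n-3$, Lemma \ref{fibre} turns the homotopy sequence of the fibration $M\to C$ into
$$
\pi_{q+1}(\Lambda)^\mu\to\pi^s_{q+1}\to\pi_q(M)\to\pi_q(\Lambda)^\mu\to\pi^s_q ,
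$$
where the outer maps are, up to sign, the sums of the maps $J_{q+1}$ and $J_q$. This is item 2 of the theorem.

The map $J_2$ vanishes because $\pi_2(\mathrm U(n))=0$. So the kernel of $\omega:G\to\pi_1(C)$ is $\pi_2^s=\Z/2$. It is central by Proposition \ref{mer}, and the image of $\omega$ was found in Section 2. This is item 1. $\Box$

\end{document}
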